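\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{property}{Property}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ER}{\ensuremath{\exists\mathbb R}}
\newcommand{\Os}{O^*}

\title{Recognizing Packable Sets of Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A ball packing places balls of prescribed radii inside a container so that their interiors are disjoint. Deciding whether given balls fit into a given ball is known to be NP-hard. We determine the exact complexity of this problem in dimension nine: it is complete for the existential theory of the reals. The input is only a list of radii, with no contact graph and no specially shaped piece or container. The result also holds if every ball has to touch the container. Our radii force the balls into a curved copy of the $E_8$ lattice, in which tiny displacements carry out arithmetic.
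\end{abstract}

\section{Introduction}

A list of positive numbers is \emph{packable} in $\R^d$ if the unit ball contains interior-disjoint balls with these radii. Such a set of balls is a \emph{packing}, and it is a \emph{tangent packing} if every ball touches the container. A tangent packing is a contact representation of a weighted star turned inside out, except that leaves may touch each other. Packability is a system of quadratic inequalities in the centers. For rational radii it therefore lies in \ER, the class of problems that reduce in polynomial time to the real solvability of polynomial equations and inequalities. This class contains NP and is believed to be larger~\cite{SCM}.

Disks and balls of prescribed sizes have to be arranged in many cutting and loading problems~\cite{HM}, as well as in visualization~\cite{KNP}. If a contact graph is prescribed too, realizability is NP-hard for unit disks~\cite{BK}, even if the graph is outerplanar~\cite{KNP}. For general graphs, Lubiw and Schaefer~\cite{LS} recently proved \ER-completeness in dimensions two and three. These reductions store their logic in the graph. Less is known when the radii are the whole input. Klemz, N\"ollenburg and Prutkin~\cite{KNP} proved NP-hardness for disks around a central disk, and it is also known for disks on a shelf~\cite{Alt}, in a square~\cite{DFL} and in a disk~\cite{FKS}. Abrahamsen, Miltzow and Seiferth~\cite{AMS} showed that several planar packing problems are \ER-complete, but their constructions need rotations, non-convex pieces or a non-convex container. They leave disks in a square open. They also point out that translated convex pieces seem to yield only concave constraints, while the known technique~\cite{MS} needs convex ones as well. To our knowledge, packing balls into a ball or a cube was not known to be \ER-hard in any dimension.

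We show that recognizing packable lists in $\R^9$ is \ER-complete, and that the same holds for tangent packings (Theorem~\ref{thm:main}). In particular, ball packing is not in NP unless $\mathrm{NP}=\ER$. The convex constraints come from the curvature of the container, which we reach through long closed chains of balls. The dimension is dictated by our use of $E_8$, and we do not settle the planar case. Radii are rational numbers written in binary, and the reduction runs on a Turing machine.

Several ingredients have precedents. Demaine, Fekete and Lang~\cite{DFL} force a packing by going from larger to smaller disks. Lattices between two tangent spheres are familiar from Apollonian packings; see, e.g.,~\cite{Bar}. Summing linearized contact inequalities is the stress method of rigidity theory~\cite{Con,CJKT}. Shrinking all variables by repeated squaring until approximate gadgets suffice is an idea we take from Miltzow and Schmiermann~\cite{MS}.

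\section{Packings near a lattice}\label{sec:lattice}

This section constructs lists of radii whose tangent packings are all tiny perturbations of one configuration. We translate the packing problem into a problem about points (Section~\ref{sub:points}), force these points close to a lattice (Section~\ref{sub:force}), and show that many of them cannot move at all (Section~\ref{sub:frame}).

Throughout, $n$ is the size of the instance we reduce from, and it is assumed to exceed a suitable constant. An integer $R\ge n$, polynomial in $n$, will be fixed later. We set
\[
\lambda=2^{-n},\qquad H=\lambda^{-20},\qquad \tau=\lambda^{100R^2},\qquad
o=(0,0,0,\lambda^{10},\lambda^{11},\lambda^{12},\lambda^{13},\lambda^{14})\in\R^8 .
\]
The notation $\Os(\cdot)$ hides factors polynomial in $n$, so $\Os(\lambda)$ tends to zero. We often use the following \emph{error bound} for linear systems~\cite[Theorem~10.5]{Sch}. For every rational matrix $A$ there is a number $K$ such that, if $Ax\ge b$ is solvable, then every vector that violates each inequality by at most $\eta$ is within distance $K\eta$ of a solution. One can take $\log K$ polynomial in the encoding size of $A$. If $A$ is integral and has $O(1)$ columns, one can take $K$ polynomial in its largest absolute entry.

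\subsection{From balls to points}\label{sub:points}

Let rational numbers $0\le Q_z\le 2R^2$ be given, with $z$ in a finite index set. We create one large ball of radius $r_*$ and one small ball of radius $r_z$ for each $z$, where
\[
\frac{r_*}{1-r_*}=\frac{\sqrt H}{2},\qquad \frac{r_z}{1-r_z}=\frac{2\sqrt H}{H+Q_z}.
\]
These radii are rational. A \emph{solution} is a family of points $X_z\in\R^8$ with
\begin{align}
t_z:=Q_z-|X_z-o|^2&\ \ge\ 0, \label{eq:bound}\\
|X_z-X_{z'}|^2&\ \ge\ 4\Bigl(1-\frac{t_z}{H+Q_z}\Bigr)\Bigl(1-\frac{t_{z'}}{H+Q_{z'}}\Bigr)\qquad(z\ne z'). \label{eq:dist}
\end{align}

\begin{lemma}\label{lem:points}
The balls have a packing in $\R^9$ if and only if they have a tangent packing, and this holds if and only if there is a solution.
\end{lemma}
\begin{proof}
Let $\varepsilon=1-r_*=2/(\sqrt H+2)$. Then $0\le\varepsilon-r_z\le\varepsilon Q_z/H\le\varepsilon^2/8$. Moving a center $c\neq0$ radially outwards increases its distance to a point $c'$ whenever
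\[
2c\cdot(c-c')=|c|^2+|c-c'|^2-|c'|^2>0 .
\]
Consider a packing with centers $c_*$ and $c_z$. Since $|c_*-c_z|\ge1-\varepsilon+r_z>1-r_z\ge|c_z|$, we have $c_*\ne0$ and can push the large ball against the container. Moreover $1-2\varepsilon+r_z\le|c_z|\le1-r_z$. Hence $|c_*|<|c_z|$ and
$|c_{z'}|^2-|c_z|^2\le2(2\varepsilon-r_z-r_{z'})<(r_z+r_{z'})^2$.
So the small balls can be pushed against the container as well, one at a time.

Let two balls of radii $r,r'$ touch the container at unit vectors $v,v'$. The squared distance of their centers is $(r-r')^2+(1-r)(1-r')|v-v'|^2$. They are thus interior-disjoint if and only if $|v-v'|^2\ge4\frac{r}{1-r}\frac{r'}{1-r'}$. We project stereographically from the touching point $v_*$ of the large ball, scale by $\sqrt H$ and translate by $o$. If $X,X'$ are the images of $v,v'$, then
\[
|v-v_*|^2=\frac{4H}{H+|X-o|^2},\qquad |v-v'|^2=\frac{4H\,|X-X'|^2}{(H+|X-o|^2)(H+|X'-o|^2)} .
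\]
Substituting the radii gives exactly \eqref{eq:bound} and \eqref{eq:dist}.
\end{proof}

\subsection{Forcing the lattice}\label{sub:force}

We call $b\in\Z^4$ a \emph{vertex} if its coordinate sum is even. Its \emph{color} is $0$, $1$, $2$ or $3$ if, up to complementation, $b \bmod 2$ equals $0000$, $1100$, $1010$ or $1001$, respectively. Colors add as in the Klein four-group. Two vertices are \emph{adjacent} if their distance is $\sqrt2$. The eight vectors of length $\sqrt2$ of any nonzero color consist of an orthogonal basis and its negative.

Let $\Lambda$ be the set of all $z=(a,\ell,b)\in\Z^3\times\Z\times\Z^4$ such that $b$ is a vertex and, modulo $2$ and up to complementation, $(a,\ell)$ equals $0$ if $b$ has color $0$, and $(e_p,1)$ if $b$ has color $p\ne0$. We say that $z$ lies \emph{over} $b$, on \emph{level} $\ell$, and has \emph{head} $(a,\ell)$. This is the Hamming code construction of $E_8$, scaled to minimum distance $2$. We use the following standard facts~\cite{CS}.
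\begin{itemize}
\item Squared lengths in $\Lambda$ are multiples of $4$, and the dual lattice is $\Lambda/2$. The $240$ \emph{roots} $\alpha$, that is, the vectors of length $2$, satisfy $\sum\alpha\alpha^{T}=120I$.
\item The facets of the convex hull of the roots are regular simplices and cross-polytopes of edge length $2$. Any two orthogonal roots are opposite in some cross-polytope facet.
\item The roots orthogonal to one root form a system $E_7$, and those orthogonal to two orthogonal roots form a system $D_6$.
\item Any $240$ points on the sphere of radius $2$ about $0$ with mutual distances at least $2$ are an orthogonal image of the roots (Bannai and Sloane~\cite{BS}).
\end{itemize}
A \emph{shell} is the set of all lattice points of one length. Our first goal is to show that the inner shells determine the next one.

\begin{lemma}\label{lem:shell}
Let $N\ge8$ be a multiple of $4$, and call $z\in\Lambda$ \emph{inner} if $|z|^2<N$.
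\begin{enumerate}
\item[(a)] Let $\eta>0$ be at most a small constant times $N^{-2}$. If $|X|^2\le N+\eta$ and $|X-z|^2\ge4-\eta$ for all inner $z$, then $X$ is within $O(N\eta)$ of a lattice point of squared length $N$.
\item[(b)] Let $z\in\Lambda$, $|z|^2=N$ and $\eta\ge0$. If $z\cdot u\le\eta$, and $\alpha\cdot u\ge-\eta$ for all roots $\alpha$ with $z-\alpha$ inner, then $|u|=O(N\eta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We claim that every $v$ with $|v|\ge2$ is a nonnegative combination of roots $\alpha_1,\dots,\alpha_8$ with total weight $C=1+e\ge1$ such that
\[
\alpha_i\cdot v\ge2+2e/3\quad\text{for all } i,\qquad |v-\alpha_1|\le14e .
\]
Consider a facet met by the ray through $v$. If it is a simplex, write $v=\sum c_i\alpha_i$ with $C=\sum c_i$ and $c_1$ largest. Otherwise its vertices are $m\pm m_1,\dots,m\pm m_7$, for pairwise orthogonal vectors $m,m_i$ of length $\sqrt2$. In this case we may write $v=Cm+\sum c_im_i$ with $c_1\ge\dots\ge c_7\ge0$ and $\sum c_i\le C$. We take $\alpha_i=m+m_i$ and $\alpha_8=m-m_7$, and split the remaining weight $C-\sum c_i$ equally between $\alpha_7$ and $\alpha_8$.

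In both cases $2\le|v|^2/2=C^2+\sum c_i^2\le C^2+c_1C$. Hence $C\ge1$ and $c_1\ge2/C-C\ge1-3e$. The other weights sum to at most $4e$, so $|v-\alpha_1|\le14e$. We have $\alpha_i\cdot v\ge2C$, except that $\alpha_8\cdot v=2C-2c_7$ in the second case. There $c_7\le4e/6$, and the claim follows.

(a) Let $z$ be the inner point nearest to $X$. Put $v=X-z$ and $j=(N-|z|^2-4)/2$, a nonnegative integer. Then $v\cdot z\le j+\eta$, and $z+\alpha$ is inner if and only if $\alpha\cdot z<j$. Let $v'=\theta(v-\eta z)$, with the least $\theta\ge1$ for which $|v'|\ge2$. Then $|v'-v|=O(\sqrt N\eta)$. If $j=0$, then $|z|^2\ge4$ and hence $v'\cdot z<0$.

Apply the claim to $v'$. If some $z+\alpha_i$ is inner, the choice of $z$ gives $\alpha_i\cdot v\le2$, so $e=O(\sqrt N\eta)$. Otherwise $v'\cdot z\ge(1+e)j$. This forces $j\ge1$ and $e\le v'\cdot z-j=O(N\eta)$. In either case $X$ is within $O(N\eta)$ of $z+\alpha_1$. This point is not inner, and its squared length is less than $N+4$.

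(b) Apply (a) to $X=z+su$ with small $s>0$. This gives $s|u|=O(N(s\eta+s^2|u|^2))$. Now divide by $s$ and let $s\to0$.
\end{proof}

Our index set consists of the \emph{sites} $z\in\Lambda$ with $|z|\le R$, and we put
\[
Q_z=|z-o|^2+\tau_z,\qquad |\tau_z|\le\tau .
\]
We require $\tau_z=0$ in the \emph{core} $|z|\le R_0+4$, where $R_0$ is a large constant. Two sites are \emph{tied} if they lie in the same shell, over the same vertex and on the same level. Within a shell, the values $|z-o|^2$ of sites that are not tied differ by at least $\lambda^{14}$.

\begin{lemma}\label{lem:force}
After an isometry fixing $o$, and after permuting the indices within classes of tied sites, every solution has the form $X_z=z+u_z$ with $|u_z|\le\tau^{0.99}$, and $u_z=0$ in the core.
\end{lemma}
\begin{proof}
\textbf{The first shell.} As $n\to\infty$, the constraints on $X_0$ and the points $X_\alpha$ indexed by roots tend to $X_0=0$, $|X_\alpha|\le2$ and mutual distances at least $2$. By compactness and~\cite{BS}, an isometry achieves $X_0=0$ and $X_\alpha=\pi(\alpha)+u_{\pi(\alpha)}$, where $\pi$ permutes the roots and $\mu=\max|u_\beta|$ tends to $0$. We choose its orthogonal part to minimize $\sum|u_\beta|^2$. Then $\sum u_\beta\cdot\Omega\beta=0$ for all skew-symmetric $\Omega$.

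Let $o'$ be the image of $o$, and let $\Delta=|o|^2-|o'|^2=t_0\ge0$. Summing \eqref{eq:bound} over the roots gives $\sum\beta\cdot u_\beta\le O(\Delta+|o|\mu)$ and $t_\alpha=O(\Delta+\mu)$. Together with \eqref{eq:dist}, this shows that the inequalities
\[
\textstyle\sum\beta\cdot u_\beta\le0,\qquad \beta\cdot u_\beta\ge0,\qquad(\beta-\beta')\cdot(u_\beta-u_{\beta'})\ge0\quad(|\beta-\beta'|=2)
\]
hold up to $O(\Delta+\mu^2+|o|\mu)$.

Suppose they hold exactly. Then all $\beta\cdot u_\beta$ vanish. Every edge $\beta\beta'$ lies on a regular hexagon of roots, whose six edge terms add up to zero. So edge lengths are preserved to first order, and so are all distances in such a hexagon. The first-order changes of the two diagonals of a square add up to zero. Any three diagonals of a cross-polytope pairwise span squares, so these diagonals are preserved too. Thus all distances are preserved, $u_\beta=\Omega\beta$ for a skew-symmetric $\Omega$, and $u=0$ by our normalization. The error bound now gives $\mu=O(\Delta)=O(\lambda^{20})$.

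Consequently \eqref{eq:bound} yields $\pi(\alpha)\cdot o'\ge\alpha\cdot o-O(\lambda^{20})$. Both inner products sum to zero over all roots, so $\pi(\alpha)\cdot o'=\alpha\cdot o+O(\lambda^{20})$. Choose simple roots $\beta_1,\dots,\beta_8$, and define $f_4,\dots,f_8\in\Lambda/2$ by $f_i\cdot\beta_j=(\pi^{-1}\beta_j)_i$. Then $o'=\sum o_if_i+O(\lambda^{20})$, and every root satisfies
\[
\textstyle\sum_{i=4}^8 o_i\,\bigl(f_i\cdot\pi(\alpha)-\alpha_i\bigr)=O(\lambda^{20}).
\]
The brackets are bounded integers, so they vanish. From $\sum\alpha\alpha^T=120I$ we see that the $f_i$ are orthonormal, and hence the $2f_i$ are roots. Since $\alpha_5+\dots+\alpha_8$ is always even, $f_5+\dots+f_8\in\Lambda$.

The Weyl groups of $E_8,E_7,D_6,D_4$ are transitive on their roots. Using the first three, we map $f_5,f_6,f_7$ to $e_5,e_6,e_7$. Then $f_8-e_8\in\Lambda$, so $f_8=\pm e_8$, and a reflection fixes the sign. Using $D_4$ we map $f_4$ to $e_4$. Now $\pi$ only permutes tied sites. We have $\mu=O(\Delta)=O(|o|\,|o-o'|)$, and \eqref{eq:bound} gives $(\beta-o)\cdot(u_\beta+o-o')\le0$ for all roots $\beta$. This is only possible if $o'=o$ and $\mu=0$.

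\textbf{The other shells.} Let $N\ge8$ and $0\le\eta\le\lambda^{20}$. Assume that $|u_z|\le\eta$ for $|z|^2<N$ and that $|\tau_z|\le\eta$ for $|z|^2\le N$. For $|z|^2=N$, Lemma~\ref{lem:shell}(a) gives $X_z=z'+u$ with $|z'|^2=N$ and $u=\Os(\lambda^{10})$. By \eqref{eq:dist}, the map $z\mapsto z'$ permutes the shell, and $\alpha\cdot u\ge-\Os(\lambda^{20})$ whenever $z'-\alpha$ is inner. Lemma~\ref{lem:shell}(b) then implies $z'\cdot u\ge-\Os(\lambda^{20})$. So \eqref{eq:bound} gives $|z'-o|^2\le|z-o|^2+\Os(\lambda^{20})$, and therefore $|z'-o|\le|z-o|$. For a permutation this forces equality, so $z$ and $z'$ are tied.

It follows that $t_z=\Os(\eta+|u|)$. The hypotheses of Lemma~\ref{lem:shell}(b) thus hold with error $\Os(\eta+\lambda^{10}|u|)$, and $|u|=\Os(\eta)\le\eta/\lambda$. We use $\eta=0$ in the core and start with $\eta=\tau$ outside it. There are fewer than $R^2$ shells, and $\tau\lambda^{-R^2}=\tau^{0.99}$.
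\end{proof}

From now on, solutions are normalized as in Lemma~\ref{lem:force}. Two sites $z$ and $z'=z+\alpha$ that differ by a root form a \emph{contact}. The constraints give
\begin{align}
t_z=\tau_z-2(z-o)\cdot u_z-|u_z|^2&\ge0,\label{eq:C}\\
2\alpha\cdot(u_{z'}-u_z)&\ge-|u_{z'}-u_z|^2-4(t_z+t_{z'})/H.\label{eq:E}
\end{align}

\subsection{A rigid frame}\label{sub:frame}

Some vertices of nonzero color will be designated as \emph{walls}. The \emph{frame} consists of the following sites, for which we set $\tau_z=0$.
\begin{enumerate}
\item[(F1)] All sites whose head has squared length $14$. These heads are the signed permutations of $(3,2,1,0)$.
\item[(F2)] Over vertices of color $0$, the sites on even levels whose head has squared length at most $8$.
\item[(F3)] Over walls, the sites on odd levels whose head has squared length at most $6$.
\end{enumerate}
The frame is a union of classes of tied sites, so the permutation in Lemma~\ref{lem:force} preserves it.

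\begin{lemma}\label{lem:frame}
In every solution, $u_z=0$ for all frame sites over vertices $b$ with $|b|\le R-8$.
\end{lemma}
\begin{proof}
We pin $O(1)$ sites at a time, using contacts among them and with sites pinned earlier. If $\mu$ is their largest displacement, the inequalities
\[
z\cdot u_z\le0,\qquad\alpha\cdot(u_{z+\alpha}-u_z)\ge0
\]
hold up to $\Os(\lambda^{10}\mu)$. By the error bound, it suffices to show that these linear inequalities force $u=0$. We write $u_z=(u_1,\dots,u_4,v)$ with $v\in\R^4$. Every $s\in\Z^4$ with $|s|^2=4$ gives a root $(s,0)$. Every $s$ with $|s|^2=2$ gives eight roots $(s,g)$, where $g$ runs through the vectors of length $\sqrt2$ of one color. We may therefore treat heads up to signed permutations.

Every unit vector $\omega\in\R^4$ lies in the interior of the cone spanned by the $s\in\Z^4$ with $|s|^2=4$ and $s\cdot\omega>0$. Indeed, these vectors span $\R^4$, and the sum of $(s\cdot\omega)s$ over them is a positive multiple of $\omega$. By compactness we can choose $R_0$ so that the following holds for $|b|>R_0$. If all sites with the head of $z$ over vertices shorter than $b$ are pinned, then their contacts with $z$ imply
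\begin{equation}\label{eq:support}
b\cdot v\ge20|v| .
\end{equation}
We treat (F1) and then (F2) by induction on $|b|$, with the core as the base case.

(F1) For the head $(3,2,1,0)$, subtracting any of the vectors $s=e_1-e_2$, $e_2-e_3$, $e_3-e_4$, $e_3+e_4$ gives another head of squared length $14$. For each $s$, choose a root $(s,g)$ with $|b-g|<|b|$. This contact yields $s\cdot(u_1,\dots,u_4)\ge-\sqrt2|v|$. The head is the combination of the four vectors with weights $3,5,3,3$. Hence $0\ge z\cdot u_z\ge(20-14\sqrt2)|v|$. So $v=0$, all four inequalities are tight, and $u_z=0$.

(F2) The contacts of $(2,2,0,0)$ with $(3,2,\pm1,0)$ and $(3,2,0,\pm1)$ give $u_1\le0$, with equality only if $u_3,u_4,v$ vanish. Symmetrically, $u_1\ge0$ at $(-2,2,0,0)$. Along the line through $(0,2,0,0)$ that joins these two sites, $u_1$ is nondecreasing, so it vanishes. By symmetry, all sites with heads of squared length $8$ are pinned, and the heads $\pm2e_i$ can only move along $e_i$. By \eqref{eq:support} and $z\cdot u_z\le0$ they cannot move outwards. Their contacts with the head $0$ now show that no head moves, and \eqref{eq:support} gives $v=0$.

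(F3) The contacts of $(2,0,1,1)$ with $(3,\pm1,2,0)$ and $(3,\pm1,0,2)$ give $u_1+|u_2|\le0$. As before, the line to $(-2,0,1,1)$ shows that $u_1=0$ on it, and so $u_2=0$ at its ends. The line from $(2,0,-3,1)$ to $(2,0,3,1)$ has pinned ends, so $u_3=0$, and likewise $u_4=0$. The contacts with $(3,0,2,1)$ give $v=0$. For the head $(0,0,1,1)$ we have found $u_1=0$ and, symmetrically, $u_2=0$. Its contacts with (F2) pin the other six coordinates.
\end{proof}

\section{Packings with moving parts}\label{sec:moving}

We now choose the numbers $\tau_z$ so that a solution has to solve a given system of equations. A site is \emph{loose} if $\tau_z=\tau$. Its ball is then slightly too small and does not obstruct tiny motions. The sites of the core, of the frame, and of the wires and gadgets below are \emph{tight}, which means $\tau_z=0$ (with one exception, the seed). All other sites are loose. We describe the gadgets (Section~\ref{sub:gadgets}), determine what they enforce (Section~\ref{sub:analysis}), and assemble the reduction (Section~\ref{sub:hard}).

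\subsection{Wires and gadgets}\label{sub:gadgets}

Let $\{p,q,r\}=\{1,2,3\}$ and let $b$ have color $p$. The \emph{dumbbell} of $b$ on level $\ell=\pm1$ consists of the two sites $(\pm e_p,\ell,b)$. The \emph{square} of $b$ consists of the four sites $(\pm e_q\pm e_r,0,b)$. Each is a class of tied sites. The idea is that a dumbbell can tilt within the first three coordinates, while dumbbells of adjacent vertices on the same level have to stay almost orthogonal. The vectors $e_1+he_3$ and $e_2-ye_1+ke_3$ are orthogonal exactly if $y=hk$, and this is how we multiply.

Every variable has a \emph{type} $pq$ with $p<q$ and is represented by a \emph{wire}. This is a connected set of at least two vertices of colors $p$ and $q$, each adjacent to a wall of color $r$. Some of its leaves are called \emph{ends}. The sites of the wire are one dumbbell of each end, both dumbbells of every other vertex, and the square of one vertex, the \emph{via}. We write $J$ for the infinitesimal rotation with $Je_p=e_q$, $Je_q=-e_p$ and $Je_r=0$, and we identify $\R^3$ with the first three coordinates of $\R^8$. For each type there is a variable called $0$. Its wire has an extra wall of color $q$ adjacent to one of its vertices of color $p$.

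A gadget is built around a vertex $c$, its \emph{hub}. A \emph{lead} in direction $g$ is a piece $c+g,c+2g,\dots,c+100g$ of a wire in which $c+g$ is an end. The leads of a gadget lie in one plane. For every edge of a lead we choose as a wall a common neighbor of its two vertices that has the third color and lies outside this plane. At least three of the four candidates do so.

\textbf{The distance gadget} $D(x,x';w,w')$ is meant to enforce $|x-x'|=|w-w'|$. Here the wires of $x,x'$ have colors $p,q$, those of $w,w'$ have colors $p,r$, and the hub has color $p$. Choose vectors $g,g'$ of length $\sqrt2$ and coordinate sum $0$ with $g\cdot g'=-1$, such that $c+g$ has color $q$ and $c+g'$ has color $r$. The leads of $x$ and $w$ have directions $g$ and $g'$ and end on level $1$. The leads of $x'$ and $w'$ have directions $-g$ and $-g'$ and end on level $-1$. Both dumbbells of the hub are tight, and so is exactly one site of its square. We have no control over which of the four sites this is in a solution. One distance gadget will be the \emph{seed}, in which the hub's dumbbell on level $1$ gets $\tau_z=-\tau^{2.2}$.

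\textbf{The product gadget} $P(y;h,k)$ is meant to enforce $y\approx hk$, for variables of types $12$, $13$ and $23$. Let $A=(L+1,L+1,L,L)$ with $L$ even, and consider the box $\prod_i[-A_i,A_i]$. The wire $h$ contains all vertices on the edges of this box that are congruent to $A$ modulo $2$. They have color $1$. For two consecutive ones $b$ and $b+2e_i$, we add a vertex $b+e_i\pm e_j$ of color $3$ to the wire and make a vertex $b+e_i\pm e_{j'}$ of color $2$ a wall, both inside the box. We call this part of the wire the \emph{cage}. The hub is $c=A+(1,0,0,1)$. It has color $2$, and only its dumbbell on level $1$ is tight. The leads of $y$ and $k$ have directions $(0,1,1,0)$ and $(1,-1,0,0)$ and end on level $1$.

\textbf{The layout.} We place the $j$-th hub within constant distance of $jC(1,1,1,1)$, for a large constant $C$. The vertices of two colors form a rotated and scaled copy of the grid $\Z^4$. It thus suffices to join the leads and cages of each variable by polygonal curves that keep a large constant distance from everything else. We then follow the curves by grid paths and give each new edge a wall.

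Every point on the edges of a box has three coordinates of nearly equal absolute value. So all cages stay away from the region $\{b: b_1>0,\ b_{i+1}-b_i>C'\}$, where $1\ll C'\ll C$. By a fixed pattern of constant size, we connect the leads and the cage of each gadget to well-separated points on a line in this region that is parallel to $(1,1,1,1)$. From each point that belongs to the $i$-th variable we go by $iC'e_4$ and then by $C'(e_3+e_4)$, and we join the resulting points by a segment. The via, and the extra wall if there is one, are placed there. Finally, we choose $R$ so that all wires and walls lie within distance $R-12$ of the origin. The layout has polynomial size, and the position of a wire does not depend on later variables or on gadgets after its last occurrence.

\begin{property}\label{prop:layout}
Adjacent vertices of different wires are ends on different levels. Apart from the extra walls, every wall adjacent to a wire has the color missing from its type. A hub is adjacent to no wall, and to no wire vertex except the ends of its leads and the corner $A$. No wire vertex has distance exactly $2$ from a hub.
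\end{property}

This only has to be checked near a hub. In the plane of the leads, the vertices form a triangular grid and the leads are rays from $c$. A wall of a lead has exactly three neighbors in this plane, which form a triangle, and the third of them is neither $c$ nor on a lead. In a product gadget, the leads and their walls have distance at least $2$ from the box. The only neighbor of $c$ in the box is $A$, and the cage has no vertex of the color of $c$.

\subsection{Behavior of the gadgets}\label{sub:analysis}

We first show that every solution assigns values to the variables.

\begin{lemma}\label{lem:wire}
In every solution, each wire has a \emph{value} $x=O(\tau^{0.99})$ such that $u_z=xJa+\Os(x^2)$ and $t_z=\Os(x^2)$ for all its sites $z=(a,\ell,b)$. The variables $0$ have value $0$. Moreover, the following hold.
\begin{enumerate}
\item[(a)] In $D(x,x';w,w')$, let $\mu$ be the largest of the four absolute values. Then $|x-x'|=|w-w'|+\Os(\mu^2)$. For the seed, $\tau^{2.2}=\Os(\mu^2)$.
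\item[(b)] In $P(y;h,k)$, the hub sites $z=(\pm e_2,1,c)$ satisfy $u_z=\pm(-ye_1+ke_3)+\Os(y^2+k^2)$ and $t_z=\Os(y^2+k^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the sites of one wire, or the tight sites of a hub together with the wires of its leads. Let $\mu'$ and $T$ be the maxima of $|u_z|$ and $t_z$ over these sites. We write $\approx$ for equality up to $\Os(\mu'^2+T/H)$. By \eqref{eq:E}, if the terms $\alpha\cdot(u_{z'}-u_z)$ of some contacts have sum $\approx0$, then each of them is $\approx0$.

The head of each of our sites has two nonzero entries, say in positions $i,j$. The $32$ roots $(\pm e_i\pm e_j,g)$ lead to sites of (F2) and come in opposite pairs. Hence $u_z\approx0$ in all coordinates except the two in which the head is zero. So a dumbbell of color $p$ moves essentially in the directions $e_q$ and $e_r$. If it is adjacent to a wall $b'$ of color $r$, the sites $(\pm e_r,\ell,b')$ exclude the direction $e_r$.

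Take adjacent dumbbells of colors $p$ and $q$ on one level, with displacements $u(\sigma)$ at $\sigma e_p$ and $u'(\sigma')$ at $\sigma'e_q$, where $\sigma,\sigma'=\pm1$. Their four contact terms are $\approx-\sigma'u_q(\sigma)-\sigma u'_p(\sigma')$, and these expressions sum to zero. So there is a number $\theta$ with $u_q(\sigma)\approx\sigma\theta$ and $u'_p(\sigma')\approx-\sigma'\theta$.

Thus the dumbbells of a via, or of the hub of a distance gadget, have displacements $\approx\sigma(\theta_\ell e_q+\varphi_\ell e_r)$ on level $\ell$. Let the square site $(\sigma_qe_q+\sigma_re_r,0,b)$ be tight, with displacement $u'$. Its four contacts with the dumbbells have terms
\[
\approx-\sigma\,(u'_p+\sigma_q\theta_\ell+\sigma_r\varphi_\ell)-\ell u'_4\qquad(\sigma,\ell=\pm1).
\]
These again sum to zero. Therefore $u'_4\approx0$ and
\begin{equation}\label{eq:square}
\sigma_q\theta_1+\sigma_r\varphi_1\approx-u'_p\approx\sigma_q\theta_{-1}+\sigma_r\varphi_{-1}.
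\end{equation}
At a via we have $\varphi_\ell\approx0$, so the two levels agree. Hence $u_z\approx xJa$ on the whole wire, where we define $x$ as the $q$-th coordinate of the displacement of one fixed site with $a=e_p$. An extra wall gives $x\approx0$.

In all cases $u_z$ is $\approx$ a vector of $\R^3$ orthogonal to $a$. Thus $(z-o)\cdot u_z\approx0$, and \eqref{eq:C} gives $t_z+|\tau_z|\approx0$. It follows that $T=\Os(\mu'^2)$, so $\approx$ means equality up to $\Os(\mu'^2)$. In turn, $\mu'$ is at most a constant times the largest absolute value of the wires involved. All statements follow, with the first part of (a) given by \eqref{eq:square}.
\end{proof}

A tilted dumbbell can in general become longer by a second-order amount, which would hide the product $hk$. The purpose of the cage is to prevent this at the corner $A$.

\begin{lemma}\label{lem:product}
In every solution, $P(y;h,k)$ satisfies $y=hk+\Os(k^2+y^2+h^2/H)$.
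\end{lemma}
\begin{proof}
Let $E=h^2/H$, and note that $h^4\le E$. The cage sites with $a=e_1$ subdivide the edges of the five-dimensional box $[-1,1]\times\prod_i[-A_i,A_i]$. For a corner $\zeta$ of this box, let $(a_\zeta,\zeta+v_\zeta)\in\R^3\times\R^5$ be the position of its point, and put $G_\zeta=|a_\zeta|^2-1$. We regard $o$ as a point of $\R^5$.

By Lemma~\ref{lem:wire}, the right-hand side of \eqref{eq:E} is $-\Os(E)$ for consecutive sites on an edge. Summing along an edge in direction $i$ from $\zeta'$ to $\zeta$, where $\zeta_i>0$, we get $(v_\zeta-v_{\zeta'})_i\ge-\Os(E)$. Let $\omega_\zeta=\prod_j|\zeta_j-o_j|^{-1}$. The number $\omega_\zeta|\zeta_i-o_i|$ is the same at both ends of this edge, so
\[
\textstyle\sum_\zeta\omega_\zeta\,(\zeta-o)\cdot v_\zeta\ge-\Os(E).
\]
By \eqref{eq:bound} we have $G_\zeta+2(\zeta-o)\cdot v_\zeta\le0$. Hence $\sum\omega_\zeta G_\zeta\le\Os(E)$.

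On the other hand, each corner is in contact with $16$ sites $(0,\zeta+\gamma)$ of (F2). The vectors $\gamma$ come in opposite pairs and span $\R^5$, and these contacts give $G_\zeta\ge2|\gamma\cdot v_\zeta|-\Os(E)$. Since $1/\omega_\zeta=\Os(1)$, both $G_\zeta$ and $v_\zeta$ are $\Os(E)$ at every corner.

Now let $\zeta=(1,A)$. The contacts with an adjacent wall of color $2$ yield $a_\zeta\cdot e_2=\Os(E)$. The contacts with the two hub sites, together with Lemma~\ref{lem:wire}(b), yield
\[
a_\zeta\cdot(e_2-ye_1+ke_3)=\Os(E+y^2+k^2).
\]
Substituting $a_\zeta=e_1+he_3+\Os(h^2)$ in the terms with $y$ and $k$ proves the lemma.
\end{proof}

For the converse direction, let values of absolute value at most $100\tau^{1.1}$ be given, with the variables $0$ set to zero. Their \emph{standard placement} is defined as follows. The sites of a wire of value $x$ are rotated by $\exp(J\arctan x)$. In a hub of color $p$, the vector $a=\pm e_p$ of a tight dumbbell becomes the vector $\pm(e_p+\theta e_q+\varphi e_r)$ that is orthogonal to the dumbbells of both ends on its level. The vector $a$ of a tight square site of a hub gets the $e_p$-component that makes it orthogonal to the dumbbell on level $-1$. If a hub site has been changed by $\Delta a$ in this way, we also shift its last four coordinates by $|\Delta a|^2d/8$, where $d=-(1,1,1,1)/2$. All other points stay at their sites.

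\begin{lemma}\label{lem:standard}
Suppose that $y=hk$ in every product gadget, that $\bigl||x-x'|-|w-w'|\bigr|\le w^2/4$ in every distance gadget, and that $|x|\ge\tau^{1.1}$ in the seed. Then the standard placement is a solution, for a suitable choice of the tight square sites of the hubs. If a distance gadget has $w=w'$ and $|x|,|x'|\le|w|/4$, then all contacts between its tight hub sites and the end of $x$ have squared distance at least $4+w^2/4$.
\end{lemma}
\begin{proof}
The rotations preserve $|X_z-o|$. At a hub site, $|X_z-o|^2$ decreases by at least $|\Delta a|^2$, because $\Delta a\perp a$ and $d\cdot c\le-10$. This gives \eqref{eq:bound}, also for the seed.

Sites that are not in contact have squared distance at least $8$ and cause no problem. If one site of a contact is loose, the right-hand side of \eqref{eq:dist} is at most $4-\tau/H$, while all displacements are $O(\tau^{1.1})$. It remains to see that contacts between tight sites keep distance at least $2$. By Property~\ref{prop:layout}, there are the following cases.

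Distances within a wire are unchanged. Sites of different wires are in contact only if their heads are equal, and then their last four coordinates keep them apart. For a site $z$ of a moving wire, let $n_z$ be the projection of $a$ to the plane of rotation. It is a unit vector. Every frame site in contact with $z$ projects to $0$, $n_z$ or $2n_z$, so the rotation does not decrease the distance.

For a hub site and a frame site, $\Delta a$ is orthogonal to the root between them. The squared distance thus gains $|\Delta a|^2$ and loses at most $|\Delta a|^2/2$ by the shift. The same count applies to a hub dumbbell and an end or the corner $A$, because their vectors in $\R^3$ are orthogonal. For $A$ this uses $y=hk$. In a distance gadget the shift loses nothing, since $d$ is orthogonal to the leads. For two dumbbell sites of a hub, and for a square site and an end, both displacements are orthogonal to the root.

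Finally, let the square site have the vector $u'e_p+\sigma_qe_q+\sigma_re_r$. Its contacts with the dumbbell on level $\ell$ are satisfied if
\[
2\,|u'+\sigma_q\theta_\ell+\sigma_r\varphi_\ell|\le\theta_\ell^2+\varphi_\ell^2+u'^2 .
\]
The left-hand side vanishes for $\ell=-1$. For $\ell=1$ and suitable signs $\sigma_q,\sigma_r$, it equals $2\bigl||x-x'|-|w-w'|\bigr|\le w^2=\varphi_1^2$. We are free to choose the signs because the four sites are tied.

For the last statement, the contacts of the end of $x$ with the dumbbell gain at least $w^2$. Its contact with the square site gains at least $(|u'|-|x|)^2\ge w^2/4$.
\end{proof}

The relative error in Lemma~\ref{lem:product} is at best exponentially small, whereas we need doubly exponential precision. We obtain it by computing the exact tolerance of the gadget. A product gadget $P(y;h,k)$ is \emph{private} if each of $h$ and $k$ occurs in just one further gadget, as the first argument of a distance gadget. Let $M$ consist of the sites of the wires $h$ and $k$ and the two hub sites. Let $\mathcal C$ consist of the constraints \eqref{eq:bound} for $M$ and the constraints \eqref{eq:dist} for the contacts of $M$ with $M$, with the frame and with the wire $y$.

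\begin{lemma}\label{lem:exact}
From $\mathcal C$ one can compute in polynomial time rationals $c^-,c^+\in[\lambda/2,2\lambda]$ and an integer $K$ with the following properties.
\begin{enumerate}
\item[(a)] In every solution with $|h|,|k|\le B\le1$ and $\bigl||k|-\lambda|h|\bigr|\le E$ we have
\[
c^-h^2-\Os\bigl(K(EB+B^3)\bigr)\ \le\ |y|\ \le\ c^+h^2+\Os\bigl(K(EB+B^3)\bigr).
\]
\item[(b)] Let $0<\gamma\le1$, $0\le h\le\gamma/K$ and $k=\lambda h$. For either sign there is a value $y$ with $|y-c^\pm h^2|\le\gamma h^2$ such that $\mathcal C$ is satisfied after moving the points of $M$ by at most $Kh^2$ from the standard placement.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{A linear program.} With the frame fixed, each constraint of $\mathcal C$ has the form $F(u)\ge0$, for a polynomial $F$ of degree at most $4$ with $F(0)=0$. Let $F_1$ and $F_2$ be its linear and quadratic parts. Let $hU^h+kU^k$ be the first-order displacement in the standard placement with $y=hk$. This placement satisfies $\mathcal C$ for small $h,k$ of either sign, so $F_1(U^h)=F_1(U^k)=0$. Put $U=U^h+\lambda U^k$.

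The unknowns of our linear program are vectors $v_z$ for $z\in M$ and a number $c$. We extend $v$ by $cJa$ on the wire $y$ and by zero on the frame. The constraints are
\[
F_1(v)+F_2(U)\ge0\qquad(F\in\mathcal C).
\]
If $M$ is displaced by $hU+h^2v$ and the wire $y$ is in standard position with value $ch^2$, then $F$ equals $h^2(F_1(v)+F_2(U))$ up to terms of order $h^3$.

\textbf{Strict feasibility.} The second-order term $v^0$ of the standard placement with $k=\lambda h$ and $y=hk$ is feasible. By the proof of Lemma~\ref{lem:standard}, it strictly satisfies all constraints that involve a hub site. It also strictly satisfies every contact of a wire site $z\in M$ with a site outside $M$ that projects to $n_z$ or $2n_z$. What remains are the constraints \eqref{eq:bound} for wire sites, and contacts $z,z+\alpha$ of wire sites in which either $\alpha\cdot n_z\le-1$, or $\alpha\cdot n_z=0$ and $z+\alpha\in M$.

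For every sufficiently long vertex $b$ there is a unit vector $d_b\in\R^4$ with $d_b\cdot b\le-|b|/2$ and $d_b\cdot(b'-b)\le0$ for all vertices $b'$ with $|b'-b|\le2$ and $|b'|\ge|b|$. Otherwise, take an unbounded sequence of counterexamples for which the set of differences $b'-b$ is constant and $b/|b|$ converges. The negative of the limit then works for its late members, a contradiction. As $C$ is large, $d_b$ exists for all wire vertices.

Let $V_b$ move each wire site $z\in M$ over $b$ by $(3n_z,0,d_b)$. To first order, this strictly increases $t_z$ and thereby strictly decreases the right-hand side of \eqref{eq:dist}. It does not decrease the distance in any remaining contact, except possibly in contacts with sites of $M$ over shorter vertices. So $F_1(V_b)>0$ for every remaining constraint in which $b$ is a shortest vertex below a site of $M$. We order the vertices by increasing length and add the $V_b$ to $v^0$ with small, rapidly decreasing positive weights. The result is strictly feasible.

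\textbf{The bounds.} Every strictly feasible $(v,c)$ yields positions that satisfy $\mathcal C$ for all small $h$. For this gadget, the proofs of Lemmas~\ref{lem:wire} and~\ref{lem:product} use only $\mathcal C$ and the constraints of the wire $y$. Hence $c=\lambda+\Os(\lambda^2)$. Strictly feasible points are dense among the feasible ones, so the minimum $c^-$ and the maximum $c^+$ of $c$ lie in $[\lambda/2,2\lambda]$. We compute two optimal points and one strictly feasible point in polynomial time.

For (b), combine an optimal point with weight $1-\gamma$ and the strictly feasible point with weight $\gamma$. All these points have polynomial encoding size. Hence, for a suitable $K$ of polynomial encoding size, the slack dominates the terms of order $h^3$ whenever $h\le\gamma/K$.

For (a), reflections in the first two coordinates preserve $\mathcal C$ and $|y|$, so we may assume $h,k\ge0$. By Lemma~\ref{lem:product}, $y=\Os(B^2)$. By Lemma~\ref{lem:wire}, $u=hU^h+kU^k+\tilde v$ on $M$ with $\tilde v=\Os(B^2)$. We extend $\tilde v$ by $yJa$ on the wire $y$. Expanding $F(u)\ge0$ gives
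\[
F_1(\tilde v)+h^2F_2(U)\ge-\Os(EB+B^3).
\]
Exact solutions of this linear system, with right-hand side $0$, exist and satisfy $c^-h^2\le y\le c^+h^2$. So (a) follows from the error bound, after enlarging $K$.
\end{proof}

\subsection{Hardness in dimension nine}\label{sub:hard}

It is \ER-hard to decide whether given quadratic polynomials with integer coefficients have a common zero in the unit ball~\cite[Lemma~3.9]{Schaefer}. Our gadgets control only absolute values, so we first restate this problem.

\begin{lemma}\label{lem:source}
An instance can be transformed in polynomial time into a system $\Sigma$ in unknowns $\xi_i,\eta_i$ that consists of $\xi_0=1$, homogeneous linear equations among the $\xi_i$, homogeneous linear equations among the $\eta_i$, and the equations $|\eta_i|=\xi_i^2$. For a yes-instance, $\Sigma$ can be satisfied with $|\xi_i|\le6$ and $\eta_i=\xi_i^2$. For a no-instance, $\Sigma$ cannot be satisfied over the reals.
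\end{lemma}
\begin{proof}
We add one unknown and the equation of the unit sphere, and homogenize with $\xi_0$. Each quadratic form is a rational combination of squares of the forms $f=\xi_i$ and $f=\xi_i+\xi_j$, so it becomes a linear equation among the $\eta$'s. For each $f$ we introduce the five unknowns $f+s\xi_0$, $s=0,\dots,4$. We require that the second differences of the five corresponding $\eta$'s equal $2\eta_0$.

Suppose that $\Sigma$ is satisfied. After changing the sign of all $\eta_i$, if necessary, $\eta_0=1$. The five $\eta$'s are then values of a monic quadratic polynomial $p(s)$, and $p(s)^2=(f+s)^4$ at five points. Hence $p(s)=(f+s)^2$, and all $\eta_i$ equal $\xi_i^2$. The converse is immediate.
\end{proof}

We organize variables into \emph{groups}, each with a \emph{unit} $\delta$ of type $12$. In a given solution, a group is \emph{good} if $\delta\ne0$ and all its values are at most $|\delta|^{0.8}$ in absolute value. By Lemma~\ref{lem:wire}, distance gadgets within a good group hold up to an error of $|\delta|^{3/2}$. The gadget $D(x,0;w,0)$ expresses $|x|=|w|$ for variables of different types. For variables of one type, $|x-x'|=|y-y'|$ is expressed by $D(x,x';w,0)$ and $D(y,y';w,0)$ with a new variable $w$.

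\begin{lemma}\label{lem:linear}
A homogeneous rational linear equation among variables of type $12$ in one group can be encoded by polynomially many distance gadgets and new variables of this group, as follows. Values bounded by $6|\delta|$ that satisfy the equation extend to values bounded by $100|\delta|$ that satisfy these gadgets exactly. If the group is good, then the equation, scaled so that the absolute values of its coefficients sum to $1$, holds up to $\Os(|\delta|^{3/2})$.
\end{lemma}
\begin{proof}
Let $e=|\delta|^{3/2}$. The condition $|\delta-s|=|s|$ forces $s=\delta/2+O(e)$. If $|v|=|x|$ and $|v-s|=|x-s|$ hold up to $O(e)$, then $v=x+O(e)$. Otherwise $v$ would be close to both $-x$ and $2s-x$, which is impossible as $|s|\gg e$. Therefore the conditions
\[
|x'-s|=|x|,\quad|x'-\delta|=|x-s|,\qquad|v-x|=|y|,\quad|v-x'|=|y-s|
\]
force $x'=x+s+O(e)$ and $v=x+y+O(e)$. They are satisfied by the exact values. This gives addition, and $x+x=v$ gives halving.

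Now make the coefficients integral, and divide them by the least power of two that is at least the sum of their absolute values. The positive and the negative part of the equation are computed by halvings and additions, with the same output variable. Each step adds an error of $O(e)$, and no partial sum exceeds $6|\delta|$ in absolute value for the exact values.
\end{proof}

\textbf{Small scales.} The first group has unit $\delta_0$ and contains a variable $\delta_0'=\delta_0/8$. The seed is $D(\delta_0,\delta_0;0,0)$. Starting from $\delta_0$ and from $\delta_0'$, we repeatedly form the \emph{successor} $\delta^+$ of a variable $\delta$. To this end we add to the group of $\delta$ variables $h,k$ with $|h|=|\delta|$ and $|k|=\lambda|\delta|$, and we add the gadget $P(\delta^+;h,k)$. The variable $\delta^+$ is the unit of a new group. Every variable $x$ of the new group gets a gadget $D(x,0;w,w)$, where $w\in\{\delta,h\}$ has a type different from that of $x$. In this way we create $\delta_0,\dots,\delta_{m+1}$ and $\delta'_0,\dots,\delta'_m$, for a number $m\ge1$ to be chosen.

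\begin{lemma}\label{lem:scales}
In every solution all groups are good, and all values in the group of $\delta^+$ are $\Os(\delta^2)=\Os(|\delta^+|/\lambda)$. Moreover, $|\delta_m|\le4^{-2^m}$ and $|\delta'_m/\delta_m|\le2^{-2^m}$.
\end{lemma}
\begin{proof}
The seed gives $\tau^{1.1}=\Os(|\delta_0|)$, and all values are $O(\tau^{0.99})$. So the first group is good. If the group of $\delta$ is good, Lemmas~\ref{lem:linear} and~\ref{lem:product} give $|\delta^+|=(1+\Os(\lambda))\lambda\delta^2$. The gadget $D(x,0;w,w)$ gives $x=\Os(x^2+\delta^2)$, hence $x=\Os(\delta^2)$. So the new group is good too. Finally, $|\delta_{j+1}|\le\delta_j^2$, and the ratios $\rho_j=|\delta'_j/\delta_j|$ satisfy $\rho_0\le1/4$ and $\rho_{j+1}\le2\rho_j^2$.
\end{proof}

\begin{theorem}\label{thm:main}
Deciding whether a list of rational radii is packable in $\R^9$ is \ER-complete. The same holds for the existence of a tangent packing.
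\end{theorem}
\begin{proof}
Both problems clearly lie in \ER. For hardness we start from the system $\Sigma$ of Lemma~\ref{lem:source}, and write $\delta=\delta_m$.

\textbf{The construction.} In the group of $\delta$ we create variables $x_i$, with $x_0=\delta$, that satisfy the linear equations of the $\xi_i$. In the group of $\delta_{m+1}$ we create variables $Y_i$ that satisfy the linear equations of the $\eta_i$. In the group of $\delta'_m$ we create a variable $w$ of type $13$ with $|w|=|\delta'_m|$.

For each $i$ and each sign $\pm$, we create a private gadget $P(y;h,k)$ on three new variables that belong to no group. Let $c^\pm$ be its number from Lemma~\ref{lem:exact} with this sign. Let $K$ be the maximum of the numbers $K$ of all private gadgets, and let $\nu=\lambda/K$. We add variables $h',k'$ to the group of $\delta$ and $y'$ to the group of $\delta_{m+1}$, with
\[
|h'|=\nu|x_i|,\qquad|k'|=\lambda\nu|x_i|,\qquad y'=c^\pm Y_i .
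\]
They are connected to the private gadget by
\[
D(h,h';\delta,\delta),\qquad D(k,k';\delta,\delta),\qquad D(y,y';w,w).
\]

We choose the parameters in the following order. The private gadgets, the gadgets $D(h,h';\delta,\delta)$ and $D(k,k';\delta,\delta)$, and the variables $h,k$ come first in the layout. Their number depends only on $\Sigma$, and $H$ and $o$ depend only on $n$. So the numbers $c^\pm$ and $K$ can be computed in polynomial time before anything else is laid out. Next we fix the polynomial $m$ as explained below, then the rest of the layout, and finally $R$ and $\tau$. Section~\ref{sub:points} turns the numbers $Q_z$ into polynomially many radii of polynomial encoding size. By Lemma~\ref{lem:points}, it remains to show that a solution exists exactly for yes-instances.

\textbf{Yes-instances.} Set $\delta_0=\tau^{1.1}$, and let every successor be $\lambda$ times the square of its predecessor. Then $\delta'_m=\rho\delta$ with $\rho=8^{-2^m}$, and $\delta\le\rho^2$. Put
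\[
x_i=\xi_i\delta,\qquad Y_i=\nu^2x_i^2,\qquad h=h'=\nu|x_i|,\qquad k=k'=\lambda h,
\]
and extend these values by Lemma~\ref{lem:linear}. Every value in a group is at most $100$ times its unit in absolute value. As $100\lambda\le1/4$, the gadgets that bound the groups meet the condition of Lemma~\ref{lem:standard}.

In each private gadget we apply Lemma~\ref{lem:exact}(b) with $\gamma=\rho^2$. This is allowed since $h\le\delta/K\le\gamma/K$. It yields $y$ with $|y-y'|\le\rho^2h^2\le w^2/4$, as required for $D(y,y';w,w)$. The constraints in $\mathcal C$ hold after moving the points of $M$ by at most $Kh^2=O(\lambda^2\delta^2)$. The only other contacts of $M$ with tight sites are those with the hubs of $D(h,h';\delta,\delta)$ and $D(k,k';\delta,\delta)$, and these have slack $\delta^2/4$. All remaining constraints hold as in Lemma~\ref{lem:standard}. So we have a solution.

\textbf{No-instances.} Suppose there is a solution, and put $\xi_i=x_i/\delta$ and $\eta_i=Y_i/(\nu\delta)^2$. By Lemma~\ref{lem:scales}, $|\xi_i|\le\lambda^{-2}$ and $|\eta_i|\le\lambda^{-1}\nu^{-2}$. Let $\rho=|\delta'_m/\delta|$. For each private gadget, Lemmas~\ref{lem:wire}, \ref{lem:product} and~\ref{lem:linear} give
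\[
|h|=\nu|x_i|+\Os(|\delta|^{3/2}),\qquad|k|=\lambda|h|+\Os(|\delta|^{3/2}),\qquad y=c^\pm Y_i+\Os(\rho^2\delta^2+|\delta|^3).
\]
We apply Lemma~\ref{lem:exact}(a) with $B=\lambda^{-2}|\delta|$. The gadget with sign $-$ bounds $|\eta_i|$ from below by $\xi_i^2$, and the gadget with sign $+$ bounds it from above by $\xi_i^2$, both up to a small error. Every hidden polynomial factor is at most $2^n$. So there is a number $K'=2^{\mathrm{poly}(n)}$, independent of $m$, that bounds all $|\xi_i|$ and $|\eta_i|$ and for which the linear equations of $\Sigma$ and the equations $\eta_i^2=\xi_i^4$ hold up to
\[
K'\bigl(\rho^2+|\delta|^{1/2}\bigr)\le2K'\,2^{-2^m}.
\]

Clear the denominators of these equations and consider the sum of their squares on the box where all unknowns lie in $[-K',K']$. Its minimum is positive, since $\Sigma$ is unsatisfiable. We use a bound of Jeronimo, Perrucci and Tsigaridas~\cite[Theorem~1]{JPT}. Let a compact connected set in $\R^N$ be defined by $s$ non-strict integer polynomial inequalities, and minimize another integer polynomial over it. If all degrees are at most an even number $D$ and all coefficients are bounded by $G\ge2N+2s$, then the minimum is zero or has absolute value at least $(2^{4-N/2}GD^N)^{-N2^ND^N}$. In our case $D=8$, and the bound is $2^{-2^{\mathrm{poly}(n)}}$, independently of $m$. Choosing $m$ as a sufficiently large polynomial in $n$ gives a contradiction.
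\end{proof}

The proof depends on the uniqueness of the kissing configuration of $E_8$ and on Lemma~\ref{lem:shell}, so it does not directly transfer to any other fixed dimension. Whether Theorem~\ref{thm:main} holds for disks in the plane or for balls in $\R^3$ remains open, as does the case of radii written in unary.

\end{document}
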